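\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}
\numberwithin{equation}{section}

\newcommand{\prf}{\noindent{\it Proof\/}: }
\newcommand{\qed}{\mbox{}\hfill$\Box$\vspace{1ex}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\clo}{\mathcal{O}}
\newcommand{\clp}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sfu}{\mathsf{u}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{The spectral dimension of quotient spaces of compact Lie groups and their $q$-deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
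\maketitle

\begin{abstract}
The spectral dimension of a homogeneous space of a compact quantum group measures
the best summability of its equivariant spectral triples. Chakraborty and Pal
introduced it and computed it for $SU_q(\ell+1)$. We compute it for every quotient
space of the $q$-deformation of a simply connected semisimple compact Lie group,
and we find the slowest possible growth of the eigenvalue counting function up to a
constant factor. We also compute it for every compact matrix quantum group, and prove
the conjecture that for homogeneous spaces of compact Lie groups it is the usual dimension.
\end{abstract}

\section{Introduction}
In noncommutative geometry, dimension is read off from the eigenvalues of a Dirac
operator. An algebra usually has many such operators and no preferred one. For a
homogeneous space of a compact quantum group, Chakraborty and Pal \cite{cp} turned
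this abundance into an invariant. They consider all equivariant Dirac operators on the
GNS space of the invariant state, and call the infimum of their degrees of summability
the spectral dimension. Their main theorem gives the value $\ell(\ell+2)$ for
$SU_q(\ell+1)$. They also obtain $2\ell+1$ for the sphere $S_q^{2\ell+1}$ and $0$ for the
standard Podle\'s sphere, and they conjecture that for a homogeneous space of a compact Lie
group the invariant is the dimension of the manifold.

Subsequent computations have dealt with particular families. Saurabh \cite{s1,s2} verified
the conjecture for the real, complex and quaternion spheres, and Guin and Saurabh \cite{gs}
treated $U_q(2)$. Three questions are raised in \cite{s2}: what the invariant is for
classical homogeneous spaces, whether it is the same for $G_q$ and $G$, and whether it is
the same for $G_q/K_q$ and $G/K$ when $K$ is a Poisson--Lie subgroup.

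We answer all three. Let $0<q<1$, and let $G$ be simply connected, semisimple and compact.
Every quotient space of $G_q$ has the form $G_q/K_q$ for a closed Poisson--Lie subgroup $K$.
Enlarge $K$ to a group $\widehat K$ by adjoining the subgroup $SU(2)$ of each simple root whose
coroot circle lies in $K$. Our main result, theorem~\ref{th:main}, says that every equivariant
Dirac operator on $G_q/K_q$ has at least a constant multiple of
\[
R^{\dim G/\widehat K}\,(\log R)^{\dim \widehat K/K}
\]
eigenvalues in $[-R,R]$ for large $R$, and that this order is attained. Thus the spectral
dimension is $\dim G/\widehat K$, and each remaining classical dimension contributes a
logarithm. For instance, all quantum flag manifolds have spectral dimension $0$, while the quotient
of $SU_q(3)$ by a circle has spectral dimension $5$ or $7$, depending on the circle.

We use no formulas for Clebsch--Gordan coefficients in higher rank. Instead we realize the GNS
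space through Soibelman's representation \cite{so} and the formula of Reshetikhin and Yakimov
\cite{ry} for the Haar state. Multiplication by a long product of generators then acts like a
system of queues in series, and we show that a suitable input makes the queues forget their
initial state. The combinatorics behind this step comes from Littelmann's paths \cite{li} and
their description by Pitman transforms, due to Biane, Bougerol and O'Connell \cite{bbo}.
The effect of tensoring with large highest weight vectors is studied for another purpose in
\cite{bgn}. Our optimal operator is built from derivations of the kind used by D\k{a}browski and
Sitarz \cite{ds} and by Kr\"ahmer \cite{kr}. For quantum projective spaces, spectral triples that are
$p$-summable for all $p>0$ were constructed by D'Andrea and D\k{a}browski \cite{dd}.

The next section recalls the invariant. Sections~3 and~4 contain the short proofs of the
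conjecture and of the formula for a quantum group acting on itself. Sections~5 and~6 prepare
for the main theorem, which is proved in section~7.

\section{The Invariant}
Let $G$ be a compact quantum group with Hopf $*$-algebra $\clo(G)$ and Haar state $h$.
Write $u^V\in B(V)\otimes\clo(G)$ for a finite dimensional unitary representation on $V$, and
$C_{\zeta,\xi}=(\langle\zeta,\cdot\,\xi\rangle\otimes\id)(u^V)$ for its matrix coefficients.
Inner products are linear in the second variable. We have $u^{V\otimes V'}=u^V_{13}u^{V'}_{23}$.
If $\clo(G)$ acts on a Hilbert space $\clh$ and $\xi\in V$ is a unit vector, then
\[
U_\xi:\clh\to V\otimes\clh,\qquad U_\xi\psi=u^V(\xi\otimes\psi),
\]
is an isometry. Its entries are the $C_{\zeta,\xi}$. The isometry $U_{\xi\otimes\xi'}$ is
$U_{\xi'}$ followed by $U_\xi$.

Let $K$ be a closed quantum subgroup, and let $V^K$ be the space of $K$-invariant vectors in $V$.
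The algebra $\cla=\clo(G/K)$ is spanned by the $C_{\zeta,\xi}$ with $\xi\in V^K$. Let $L_2(G/K)$
be its GNS space for $h$, with cyclic vector $\Omega$.

\begin{dfn}[\cite{cp}]\rm
An \textbf{equivariant Dirac operator} is a self-adjoint operator $D$ on $L_2(G/K)$ that has compact
resolvent, commutes with the representation of $G$, and has bounded commutators with the elements of
$\cla$. The \textbf{spectral dimension} of $G/K$ is the infimum of the $p>0$ for which
$(1+D^2)^{-p/2}$ is of trace class for some such $D$.
\end{dfn}

In \cite{cp} the group acts from the right. Reversing the coproduct gives the convention used here.
Let $V_\lambda$ run over the irreducible representations. By Schur's lemma, an equivariant $D$ has the form
\begin{equation}\label{eq:form}
D\,C_{\zeta,\xi}\Omega=C_{\zeta,D_\lambda\xi}\Omega,\qquad \zeta\in V_\lambda,\ \xi\in V_\lambda^K,
\end{equation}
with $D_\lambda$ self-adjoint on $V_\lambda^K$. In particular $\Omega$ is an eigenvector, $\cla\Omega$ is a
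core, and $(1\otimes D)U_w\Omega=U_{D_\lambda w}\Omega$ for $w\in V_\lambda^K$.

Let $\cln_D(R)$ be the number of eigenvalues of $D$ in $[-R,R]$, counted with multiplicity. The spectral
dimension is the infimum over $D$ of $\limsup_{R\to\infty}\log\cln_D(R)/\log R$.

We will bound $\cln_D$ from below by means of cutoffs. If $A$ is self-adjoint and
$g(x)=\int\hat g(t)e^{itx}dt$ is smooth with compact support, Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
\|[e^{itA},B]\|\le |t|\,\|[A,B]\|,\qquad
\|[g(A),B]\|\le\|[A,B]\|\int|t\hat g(t)|\,dt .
\end{equation}
Fix a smooth $f$ supported in $[-1,1]$, with $0\le f\le1$ and $f=1$ near $0$. Put $X_R=f(D/R)$. Then
$X_R\to1$ strongly, and
\begin{equation}\label{eq:cutoff}
\Tr X_R\le\cln_D(R),\qquad \|[X_R,a]\|\le C_a/R\quad(a\in\cla).
\end{equation}
The letters $c$ and $C$ denote positive constants that may change from line to line, and $\asymp$ means
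equality up to such factors.

\section{The Commutative Case}
The following argument is an elementary form of Voiculescu's obstruction to quasicentral approximate
units \cite{vo}, whose relevance to summability was pointed out by Connes \cite{co}.

\begin{lmma}
Let $K$ be a closed subgroup of a compact Lie group $G$, and let $d=\dim G/K$. Every equivariant Dirac operator
satisfies $\cln_D(R)\ge cR^d$ for large $R$.
\end{lmma}
\prf
We may assume $d>0$. The space $G/K$ embeds as an orbit in a real representation of $G$. Hence, after rescaling,
there are real $x_1,\ldots,x_d\in\cla$ that map an open set $O$ diffeomorphically onto a cube of side $2\pi$.
Choose $\phi\in L_2(O)$ so that $|\phi|^2$ times the invariant measure corresponds to normalized Lebesgue measure
on the cube. The vectors $\phi_k=e^{ik\cdot x}\phi$, $k\in\bbz^d$, are orthonormal. By (\ref{eq:duhamel}) and
(\ref{eq:cutoff}),
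\[
\|X_R\phi_k-\phi_k\|\le\|X_R\phi-\phi\|+C|k|/R .
\]
For large $R$ this is at most $1/2$ whenever $|k|\le R/(4C)$. Hence $\Tr X_R\ge cR^d$.
\qed

\begin{thm}\label{th:classical}
The spectral dimension of a homogeneous space of a compact Lie group is its dimension as a manifold.
\end{thm}
\prf
The lemma gives one inequality. For the other, let $\Delta$ be the Laplacian of an invariant metric. The operator
$D=(1+\Delta)^{1/2}$ is equivariant and pseudodifferential of order one, so it has bounded commutators with smooth
functions. Weyl's law gives $\cln_D(R)\asymp R^d$.
\qed

\section{Action of a compact quantum group on itself}
Let $G$ be a compact matrix quantum group. Fix a generating representation $V$ that is self-conjugate and contains
the trivial one. Let $l(\lambda)$ be the least $n$ with $V_\lambda\subset V^{\otimes n}$, and let
\[
b(n)=\sum_{l(\lambda)\le n}(\dim V_\lambda)^2
\]
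be the growth function of Banica and Vergnioux \cite{bv}. Let $D_l$ be the operator (\ref{eq:form}) with
$D_\lambda=l(\lambda)$. For duals of discrete groups this is Connes' length operator \cite{co}.

\begin{thm}\label{th:self}
Every equivariant Dirac operator on $L_2(G)$ satisfies $|D|\le C(1+D_l)$. The spectral dimension of $G$ is
$\limsup_n\log b(n)/\log n$, which is the Gelfand--Kirillov dimension of $\clo(G)$.
\end{thm}
\prf
The unitary $u^{V^{\otimes n}}$ is a product of $n$ copies of $u^V$, so its commutator with $1\otimes D$ has norm at
most $Cn$. For a unit vector $w\in V_\lambda\subset V^{\otimes n}$ we get
\[
\|D_\lambda w\|=\|(1\otimes D)u^{V^{\otimes n}}(w\otimes\Omega)\|\le\|D\Omega\|+Cn .
\]
This proves the first assertion. A coefficient of $V$ changes $l$ by at most one, so it has bounded commutator with
$D_l$. Thus $D_l$ is an equivariant Dirac operator, and $\cln_{D_l}(n)=b(n)$. Finally, $b(n)$ is the dimension of the span of
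all products of $n$ coefficients of $V$.
\qed

This proof does not extend to quotients, because an invariant vector need not be a well-controlled combination of tensor
products of invariant vectors from a fixed finite set.

\section{Quotient spaces of $G_q$}
From now on $0<q<1$ and $G$ is a simply connected semisimple compact Lie group. Let $T$ be a maximal torus, $P$ the
weight lattice, $\Phi$ the root system and $W$ the Weyl group. The simple roots are $\alpha_i$ and the fundamental weights are
$\varpi_i$, for $i\in I$, and $\rho=\sum_i\varpi_i$. Short roots have square length $2$, and
$q_i=q^{(\alpha_i,\alpha_i)/2}\le q$. We follow the conventions of \cite{nt} for $U_q\g$, so that
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad E_i^*=F_iK_i .
\]
Modules are finite dimensional, unitary, and sums of their weight spaces $V(\nu)$, $\nu\in P$. For $\mu\in P$, let $v_\mu$ be a
unit vector of weight $\mu$ in the irreducible module having $\mu$ as an extremal weight. If $(\mu,\alpha_i)=0$, then
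$E_iv_\mu=F_iv_\mu=0$.

The anti-automorphism $E_i\mapsto q_i^{-1}F_iK_i$, $F_i\mapsto q_iK_i^{-1}E_i$, $K_i\mapsto K_i$ transposes to a $*$-automorphism
of $\clo(G_q)$ that reverses the coproduct. So the side on which $G_q$ acts is immaterial.

For $i\in I$, let $\pi_i$ be the representation of $C(G_q)$ on $\ell_2(\bbn)$ obtained from the subgroup $SU_{q_i}(2)$ and its
standard representation. On the two dimensional module with weight basis $v_\pm$, the corresponding unitary is
\begin{equation}\label{eq:spinhalf}
\begin{aligned}
v_+\otimes e_m&\mapsto\sqrt{1-q_i^{2m}}\;v_+\otimes e_{m-1}-q_i^m\,v_-\otimes e_m,\\
v_-\otimes e_m&\mapsto\sqrt{1-q_i^{2m+2}}\;v_-\otimes e_{m+1}+q_i^{m+1}\,v_+\otimes e_m .
\end{aligned}
\end{equation}
Each $t\in T$ defines a character $\pi_t$. By Soibelman's theorem (\cite{so}; see also \cite[section~2]{nt}), the irreducible
representations of $C(G_q)$ are the $\pi_{i_1}\otimes\cdots\otimes\pi_{i_n}\otimes\pi_t$, with one reduced word for each element
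of $W$. The following consequence is presumably known to experts.

\begin{lmma}\label{lm:subgroups}
For every closed quantum subgroup of $G_q$ there are a subset $S\subset I$ and a subgroup $\Lambda\subset P$, orthogonal to all
$\alpha_i$ with $i\in S$, such that the invariant vectors of any module $V$ are
\begin{equation}\label{eq:invariants}
V^K=\Bigl\{\xi\in\bigoplus_{\nu\in\Lambda}V(\nu):E_i\xi=F_i\xi=0\mbox{ for }i\in S\Bigr\}.
\end{equation}
\end{lmma}
\prf
The class $\Sigma$ of representations of $C(G_q)$ that factor through the subgroup is closed under tensor products and weak
containment. Hence $\{t:\pi_t\in\Sigma\}$ is a closed subgroup of $T$. Let $\Lambda$ be its annihilator, and put
$S=\{i:\pi_i\in\Sigma\}$. The representation $\pi_i$ weakly contains $\pi_t$ for every $t$ in the coroot circle of $\alpha_i$, and in
particular the counit. So $\Lambda$ is orthogonal to $\alpha_i$ for $i\in S$. For the same reason, if
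$\pi_{i_1}\otimes\cdots\otimes\pi_{i_n}\otimes\pi_t\in\Sigma$, then $\pi_t$ and each $\pi_{i_l}\otimes\pi_t$ lie in $\Sigma$, and hence
$i_l\in S$. A vector is therefore invariant if and only if it is invariant in the representations $\pi_i$, $i\in S$, and
$\pi_t\in\Sigma$. This is (\ref{eq:invariants}), because the products of $\pi_i$ with the characters of its coroot circle separate
$C(SU_{q_i}(2))$.
\qed

Let $G_S\subset G$ be the semisimple subgroup with simple roots $\alpha_i$, $i\in S$. Let $\Phi_S$ be its root system, and let
$T_\Lambda\subset T$ be the annihilator of $\Lambda$. The groups $K=G_ST_\Lambda$ are exactly the closed Poisson--Lie subgroups of $G$
\cite[proposition~1.1]{nt}, and (\ref{eq:invariants}) describes the invariants of their quantizations $K_q$. Fix $S$ and $\Lambda$, and put
\[
J=\{i\in I:(\nu,\alpha_i)=0\mbox{ for all }\nu\in\Lambda\}\supset S,\qquad\widehat K=G_JT_\Lambda,
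\]
\begin{equation}\label{eq:de}
d=\dim G/\widehat K=|\Phi|-|\Phi_J|+\operatorname{rank}\Lambda,\qquad e=\dim\widehat K/K=|\Phi_J|-|\Phi_S| .
\end{equation}

Restrict $V_\lambda$ to $U_q\g_J$, and call the isotypic component of highest weight $\eta$ the component of \textbf{type} $\eta$. The projections
onto these components preserve weight spaces and preserve $V_\lambda^K$. Let $V_\lambda^K(r)$ be the part of $V_\lambda^K$ of types
$|\eta|\le r$, and put
\[
n(R,r)=\sum_{|\lambda|\le R}\dim V_\lambda\cdot\dim V_\lambda^K(r).
\]

\begin{lmma}\label{lm:count}
There is $r_0$ such that $n(R,r)\asymp R^dr^e$ for $r_0\le r\le R$.
\end{lmma}
\prf
These dimensions are determined by characters, so we may compute them at $q=1$. Consider the form
\[
Q(\phi)=R^{-2}\|\nabla\phi\|^2+r^{-2}\|\nabla_v\phi\|^2
\]
on $L_2(G/K)$. Here $\nabla$ and $\nabla_v$ consist of the right derivatives along orthonormal bases of the Lie algebras of $G$ and $G_J$.
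Thus $\nabla_v$ is a gradient along the fibres of $G/K\to G/\widehat K$. The operator of $Q$ is a combination of the two Casimir operators. On the
$(\lambda,\eta)$ component it is a scalar comparable to $R^{-2}|\lambda|^2+r^{-2}|\eta|^2$. So the number $n'(R,r)$ of its eigenvalues in $[0,1]$ lies
between $n(cR,cr)$ and $n(CR,Cr)$.

Cover $G/K$ by finitely many coordinate cubes with base coordinates $x\in\mathbb{R}^d$ and fibre coordinates $y\in\mathbb{R}^e$. On each cube the
integrand of $Q$ is comparable to $R^{-2}|\nabla_x\phi|^2+r^{-2}|\nabla_y\phi|^2$, uniformly for $r\le R$. Apply the min-max principle, with Dirichlet
conditions on one cube for the lower bound and Neumann conditions on all cubes for the upper bound. This gives $n'(R,r)\asymp R^dr^e$ for
$R\ge r$ and $r$ large.
\qed

\section{Soibelman's representation as a system of queues}
Let $N$ be the number of positive roots. Choose a reduced word $j_1,\ldots,j_N$ for the longest element $w_0$ whose first $N_S=|\Phi_S|/2$ letters
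form a reduced word for the longest element of $W_S$, and whose first $N_J=|\Phi_J|/2$ letters do the same for $W_J$. The roots
\[
\beta_l=s_{j_1}\cdots s_{j_{l-1}}\alpha_{j_l}
\]
enumerate the positive roots, those of $\Phi_S$ and of $\Phi_J$ forming initial segments.

Let $\pi=\pi_{j_N}\otimes\cdots\otimes\pi_{j_1}$ act on $F=\ell_2(\bbn^N)$. We call the factor belonging to $\pi_{j_l}$ the $l$-th \textbf{queue},
and the index $m_l$ of a basis vector $e_m$ the \textbf{length} of that queue. Let $F^{(k)}$ be the product of the first $k$ queues, and let
$F_{\le M}$ be the span of the $e_m$ with all $m_l\le M$. On $V\otimes F$ we have
\[
(\id\otimes\pi)(u^V)=u_N\cdots u_1,
\]
where $u_l$ acts on $V$ and the $l$-th queue.

Let $\Pi=\pi\otimes\int_T^\oplus\pi_t\,dt$ act on $F\otimes\ell_2(P)$. In this representation, for $\xi$ of weight $\nu$, the isometry $U_\xi$ is
$u_N\cdots u_1(\xi\otimes\cdot)$ combined with translation by $\nu$ on $\ell_2(P)$. We need two known facts.
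\begin{enumerate}
\item (\cite{so}; \cite[section~4]{ry}) For dominant $\kappa$, the coefficient $a_\kappa=C_{v_{w_0\kappa},v_\kappa}$ satisfies
\begin{equation}\label{eq:minor}
\Pi(a_\kappa)(e_m\otimes e_\nu)=\theta\,q^{\sum_l(\kappa,\beta_l)m_l}\,e_m\otimes e_{\nu+\kappa},
\end{equation}
where $\theta$ is a constant of modulus one.
\item (\cite[theorem~5.2]{ry}, applied to each simple factor) Let $\varrho_m$ be the probability distribution on $\bbn^N$ proportional to
$q^{2\sum_l(\rho,\beta_l)m_l}$. Then
\begin{equation}\label{eq:haar}
h(a)=\sum_m\varrho_m\langle e_m\otimes e_0,\Pi(a)\,e_m\otimes e_0\rangle .
\end{equation}
\end{enumerate}

We begin with a single queue. The \textbf{marginal} of a unit vector on some factors of a tensor product means its reduced density operator on those
factors. Marginals are compared in trace norm. A \textbf{channel} is a completely positive trace preserving map.

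\begin{lmma}\label{lm:rankone}
Let $\sfu=(\id\otimes\pi_i)(u^V)$, and suppose $|(\nu,\alpha_i^\vee)|\le b$ for all weights of $V$. The following hold with constants independent of $V$.
\begin{enumerate}
\item[(a)] $\sfu$ changes the length of the queue by at most $b$. Moreover $\sfu=\sum_{z\in\bbz}\sfu[z]$, where $\sfu[z]$ maps $V(\nu)\otimes e_m$ into
$V(\nu-z\alpha_i)\otimes e_{m-(\nu,\alpha_i^\vee)+z}$.
\item[(b)] $\|\sfu[z]\|\le q^{|z|}$ for $z<0$.
\item[(c)] Define $\sfu^\infty(\xi\otimes e_m)=\xi\otimes e_{m-(\nu,\alpha_i^\vee)}$ for $\xi\in V(\nu)$ and $m\ge b$. On the subspace where $m\ge b+L$, with
$L\ge0$, we have $\|\sfu-\sfu^\infty\|\le Cq^L$.
\item[(d)] For $M\ge1$, let $V^+$ be the sum of the $V(\nu)$ with $(\nu,\alpha_i^\vee)\ge3M$. There is a channel $\Theta$ from states on $V$ to states on the queue
with the following property. Let $\Psi\in V^+\otimes\ell_2\{0,\ldots,M\}\otimes\clh\otimes\mathcal E$ be a unit vector, where $\clh$ and $\mathcal E$ are any Hilbert
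spaces, and let $\tau$ be its marginal on $V\otimes\clh$. Then the marginal of $\sfu\Psi$ on $\ell_2(\bbn)\otimes\clh$ is within $Cq^M$ of $(\Theta\otimes\id)(\tau)$.
\end{enumerate}
\end{lmma}
\prf
Decompose $V$ orthogonally into irreducible $U_{q_i}\mathfrak{sl}_2$-modules spanned by weight vectors. A summand of highest weight $s\le b$ embeds in
$(\bbc^2)^{\otimes s}$, where $\sfu$ is a product of $s$ copies of (\ref{eq:spinhalf}). This gives (a). On lengths at least $m$, the operator (\ref{eq:spinhalf}) differs
from $\sfu^\infty$ by at most $Cq^m$. Replacing the $s$ factors one at a time gives the bound $C\sum_{t<s}q^{b+L-t}$, and (c) follows.

For (b), let $\xi_k$ be the unit vector of weight $s-2k$ in a summand. The matrix $(q_i^{k-l}C_{\xi_k,\xi_l}^*)_{k,l}$ is the unitary form of the conjugate
representation. Hence $\|C_{\xi_k,\xi_l}\|\le q_i^{l-k}$. On this summand, $\sfu[z]$ consists of the entries with $k-l=z$, which lie in distinct rows and columns.

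For (d), put $t=2M$. The summands with $s\ge3M$ contain $V^+$, and they embed by an isometric intertwiner $\iota$ in $V'\otimes(\bbc^2)^{\otimes t}$, where $V'$ is the direct
sum of the corresponding $(\bbc^2)^{\otimes(s-t)}$. In $(\bbc^2)^{\otimes s}$, the vector $\xi_k$ is proportional to the sum of all words with $k$ letters $v_-$ and $s-k$ letters
$v_+$, each weighted by $q_i^{\rm inv}$. Here ${\rm inv}$ counts the pairs in which $v_+$ stands to the left of $v_-$. The squared norm of the part of $\xi_k$ ending in
$v_+^{\otimes t}$ is therefore a ratio of Gaussian binomial coefficients:
\[
\binom{s-t}{k}_{q_i^2}\Big/\binom{s}{k}_{q_i^2}=\prod_{l=s-k-t+1}^{s-k}\frac{1-q_i^{2l}}{1-q_i^{2(l+k)}} .
\]
If $\xi_k\in V^+$, then $s-k-t\ge M$, and this is at least $1-Cq^{2M}$. Different basis vectors give orthogonal parts. So there is an isometry $\iota_1:V^+\to V'$ with
\[
\|\iota\xi-\iota_1\xi\otimes v_+^{\otimes t}\|\le Cq^M\|\xi\|\qquad(\xi\in V^+).
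\]
After adding trivial summands to $V'$, extend $\iota_1$ to an isometry on $V$.

By (\ref{eq:spinhalf}), each passage of $v_+$ multiplies the expectation of the function $q_i^{-2m}-1$ of the length by exactly $q_i^2$. Hence, for $m\le M$, the image of
$v_+^{\otimes t}\otimes e_m$ is within $Cq^{t-m}$ of $\chi_m\otimes e_0$ for some unit weight vector $\chi_m$. By (a), the $\chi_m$ have distinct weights. So $\chi:e_m\mapsto\chi_m$
is an isometry, and the errors sum to at most $Cq^M$.

The right tensor factor passes through the queue first. It follows that $\iota\sfu\Psi$ is within $Cq^M$ of the vector obtained by applying $\iota_1\otimes\chi$ to $\Psi$, adjoining a
queue in the state $e_0$, and applying the unitary $\sfu'$ of $V'$. The range of $\chi$ is traced out in the marginal. So we can take
$\Theta(\sigma)=\Tr_{V'}\bigl(\sfu'(\iota_1\sigma\iota_1^*\otimes|e_0\rangle\langle e_0|)\sfu'^*\bigr)$.
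\qed

The first application is an exponential lower bound for the operators $E_i$ on zero weight spaces.

\begin{ppsn}\label{pr:gap}
For every dominant $\eta$, we have $1+\sum_iE_i^*E_i\ge c\,e^{c|\eta|}$ on $V_\eta(0)$.
\end{ppsn}
\prf
Let $w\in V_\eta(0)$ be a unit vector, and put $A=\max_i\|E_iw\|$. Fix $i$, and write $w=\sum_sw_s$ according to the highest weights $s$ for $U_{q_i}\mathfrak{sl}_2$.
The vectors $E_iw_s$ are orthogonal, and for $s>0$,
\[
\|E_iw_s\|^2=q_i^2\,[s/2]_{q_i}[s/2+1]_{q_i}\|w_s\|^2\ge cq^{-s}\|w_s\|^2 .
\]
So the part of $w$ with $s>b$ has norm at most $CAq^{b/2}$. Apply lemma~\ref{lm:rankone}(c) to the remaining part. We get
\[
\|\sfu(w\otimes e_{b+L})-w\otimes e_{b+L}\|\le CAq^{b/2}+Cq^L .
\]
We can make this at most $1/(2N)$ for all $i$, with $b+L\le C\log(2+A)$. Put $m=(b+L,\ldots,b+L)$. Then $u_N\cdots u_1$ moves $w\otimes e_m$ by at most $1/2$, so
$\|\pi(C_{w,w})e_m\|\ge1/2$. By (\ref{eq:haar}),
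\[
h(C_{w,w}^*C_{w,w})\ge\varrho_m/4\ge c(2+A)^{-C}.
\]
Since $w$ has weight zero, the orthogonality relations show that the left side equals $1/\dim_qV_\eta$. This is at most $q^{2(\rho,\eta)}$. Hence $|\eta|\le C\log(2+A)$.
\qed

Next we follow a long input through all the queues. For a continuous path $\gamma$ in $P\otimes\mathbb{R}$ starting at $0$, put
\[
(\clp_i\gamma)(t)=\gamma(t)-\max_{s\le t}(\gamma(s),\alpha_i^\vee)\,\alpha_i .
\]
This map is positively homogeneous, is Lipschitz for the supremum norm, and commutes with reparametrization.

Fix $\mu\in P$ and $k\le N$, and let $x=\sum_i|(\mu,\alpha_i^\vee)|\varpi_i$. For $l\le k$, choose a sign $\epsilon_l$ with
$(\epsilon_l\mu,\alpha_{j_l}^\vee)=(x,\alpha_{j_l}^\vee)$, taking $\epsilon_l=1$ whenever possible. Let $\gamma$ be the polygonal path from $0$ that is at $\epsilon_l\mu$ at time $l$, for
$1\le l\le k$. Put $\gamma_l=\clp_{j_l}\cdots\clp_{j_1}\gamma$.

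\begin{lmma}\label{lm:path}
$(\gamma_{k-1}(k),\alpha_{j_k}^\vee)=(x,\beta_k^\vee)$.
\end{lmma}
\prf
Extend $\gamma$ by a segment ending at $x$. This does not affect the $\gamma_l$ on $[0,k]$. Put
\[
x_l=s_{j_l}\cdots s_{j_1}x,\qquad n_l=(x_{l-1},\alpha_{j_l}^\vee)=(x,\beta_l^\vee)\ge0,\qquad Z_l(t)=\max_{s\le t}(\gamma_{l-1}(s),\alpha_{j_l}^\vee).
\]
We use Littelmann's theorem \cite{li} that a concatenation of segments with increments in $P$ generates, under the root operators, a crystal isomorphic to the path crystal of an
irreducible module. On such crystals, the maximal power of the $i$-th raising operator sends $-\gamma$ to $-\clp_i\gamma$ \cite[section~2.2]{bbo}.

The vector $x-\gamma(t)$ is dominant for every $t$, since this holds at the vertices. So $-\gamma$ is killed by all lowering operators. It is thus the lowest element of its crystal, and its
weight is $-x$. Raising a lowest element maximally along a reduced word gives the extremal elements, here of weights $-x_l$. Hence $\gamma_l$ ends at $x_l$, and the nondecreasing function
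$Z_l$ ends at $n_l$.

We claim that $Z_l(t)=n_l$ for all $t\ge l$. Assume this for smaller indices. Then
\[
\gamma_{l-1}(l)=\epsilon_l\mu-\sum_{l'<l}n_{l'}\alpha_{j_{l'}}=\epsilon_l\mu-x+x_{l-1} .
\]
Its pairing with $\alpha_{j_l}^\vee$ is $n_l$, so $Z_l$ has reached its final value at time $l$. This proves the claim, and the case $l=k$ of the computation proves the lemma.
\qed

Up to reparametrization, $\gamma|_{[0,k]}$ consists of segments $\sigma_1\mu,\ldots,\sigma_p\mu$, with $\sigma_t=\pm1$ and $p\le2k$. If $\mu$ is dominant, it is the single segment $\mu$. For an integer
$r\ge1$, let
\[
y_r=v_{\sigma_p\mu}^{\otimes r^3}\otimes\cdots\otimes v_{\sigma_1\mu}^{\otimes r^3},
\]
and let $Y$ be the tensor product of modules in which it lies.

\begin{lmma}\label{lm:lln}
On $Y\otimes F$, the unitary $u_{k-1}\cdots u_1$ is within $o(1)$ in norm, as $r\to\infty$, of an operator that maps $y_r\otimes F_{\le M}$, for every $M$, into the sum of the spaces
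$Y(\nu)\otimes F$ with
\[
|\nu-r^3\gamma_{k-1}(k)|\le C(M+r^2).
\]
\end{lmma}
\prf
Cut $y_r$ into $pr$ blocks of $r^2$ factors, numbered from the right. The weights of each block module and their pairings with simple coroots are bounded by $b=Cr^2\ge r$. The unitary is a product
of $O(r)$ operators $\sfu$, one for each block and each queue. Replace each of them by the operator that equals $\sum_{z\ge-r}\sfu[z]$ on lengths $m<2b$ and equals $\sfu^\infty$ on lengths $m\ge2b$.
By parts (b) and (c) of lemma~\ref{lm:rankone}, each factor changes by at most $Cq^r$. So the product changes by $O(rq^r)$.

Expand the modified product, applied to $y_r\otimes e_m$ with $e_m\in F_{\le M}$, according to the values of $z$ in all its factors. Consider a nonzero term. Let $\Gamma_l(t)$ be the total weight of the first $t$
blocks after they have passed queue $l$, interpolated linearly in $t$. Then $\Gamma_0$ is a reparametrization of $r^3\gamma|_{[0,k]}$.

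Fix $l$. Let $m(t)$ be the length of queue $l$ after $t$ blocks, and let $Z(t)$ be the sum of the first $t$ values of $z$ at this queue. Put $a(t)=(\Gamma_{l-1}(t),\alpha_{j_l}^\vee)$. By
lemma~\ref{lm:rankone}(a),
\[
\Gamma_l(t)=\Gamma_{l-1}(t)-Z(t)\alpha_{j_l},\qquad Z(t)=a(t)+m(t)-m(0).
\]
Every $z$ is at least $-r$. So for $s\le t$,
\[
Z(t)\ge Z(s)-pr^2\ge a(s)-M-pr^2 .
\]
For an upper bound, let $s\le t$ be the last time at which $z\ne0$. Then $m(s-1)<2b$, so $m(s)<3b$ and $Z(t)=Z(s)\le a(s)+3b$. If there is no such time, then $Z(t)=0=a(0)$.

Thus $|Z(t)-\max_{s\le t}a(s)|\le C(M+r^2)$, and hence $\|\Gamma_l-\clp_{j_l}\Gamma_{l-1}\|_\infty\le C(M+r^2)$. The lemma follows by induction on $l$, since the maps $\clp_i$ are Lipschitz and homogeneous.
\qed

We can now prove that the queues forget their initial state.

\begin{ppsn}\label{pr:forget}
Let $L$ be either $S$ or $J$, and let $\mu\in P$ satisfy $(\mu,\alpha_i)=0$ exactly when $i\in L$. There are a constant $C$ and a sequence $\delta_M\to0$ with the following property. For each $M\ge1$ there is a
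tensor product $y$ of at most $CM$ vectors $v_{\pm\mu}$ such that, whenever
\[
\Psi\in\mathcal E\otimes F_{\le M}\otimes\clh,\qquad\Psi'\in\mathcal E'\otimes F_{\le M}\otimes\clh
\]
are unit vectors with the same marginal on $F^{(N_L)}\otimes\clh$, the marginals of $u_N\cdots u_1(y\otimes\Psi)$ and $u_N\cdots u_1(y\otimes\Psi')$ on $F\otimes\clh$ differ by at most $\delta_M$.
The Hilbert spaces $\mathcal E,\mathcal E',\clh$ are arbitrary. If $\mu$ is dominant, $y$ is a tensor power of $v_\mu$.
\end{ppsn}
\prf
We prove the statement for the marginals on $F^{(k)}\otimes\clh$, by induction on $k\ge N_L$. For $k=N_L$ take the empty product.

Let $k>N_L$, and apply the vector already found for $k-1$. The resulting two vectors have marginals on $F^{(k-1)}\otimes\clh$ that differ by $o(1)$ as $M\to\infty$. By lemma~\ref{lm:rankone}(a), all their
queue lengths are at most $M'=CM$.

Since $\beta_k$ is a positive root outside $\Phi_L$, we have $(x,\beta_k^\vee)\ge1$. Choose $r$ with $C_0M'\le r^3\le8C_0M'$, where $C_0$ is a large constant, and pass $y_r$ through the first $k-1$ queues.
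The new marginals $\tau,\tau'$ on $Y\otimes F^{(k-1)}\otimes\clh$ arise from the old ones by conjugation with one isometry, so they still differ by $o(1)$. By lemmas~\ref{lm:path} and~\ref{lm:lln}, both vectors are
within $o(1)$ of the subspace in which the weight $\nu$ in $Y$ satisfies
\[
(\nu,\alpha_{j_k}^\vee)\ge r^3-C(M'+r^2)\ge3M' .
\]
The last inequality holds for a suitable $C_0$ and all large $M$.

Queue $k$ still has length at most $M'$. Apply lemma~\ref{lm:rankone}(d), with $F^{(k-1)}\otimes\clh$ in place of $\clh$. After $u_k$, the two marginals on $F^{(k)}\otimes\clh$ are within $o(1)$ of
$(\Theta\otimes\id)(\tau)$ and $(\Theta\otimes\id)(\tau')$. They therefore differ by $o(1)$. The operators $u_{k+1},\ldots,u_N$ do not change these marginals. So the tensor product of $y_r$ with the previous vector
has the required property, and it has $O(M)$ factors.
\qed

\section{$G_q$ action on $G_q/K_q$}
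We keep the notation of section~5, with $\cla=\clo(G_q/K_q)$. We first construct the optimal operator.

\begin{ppsn}\label{pr:upper}
There is an equivariant Dirac operator $\widetilde D$ with $\cln_{\widetilde D}(R)\le n(R,C\log R)$ for large $R$.
\end{ppsn}
\prf
For $j\in J$, define $\partial_j$ on $\clo(G_q)$ by $\partial_jC_{\zeta,\xi}=C_{\zeta,E_j\xi}$. The element $K_j$ fixes every $K_q$-invariant vector, so the formula for $\Delta(E_j)$ gives
\[
\partial_j(aa')=\partial_j(a)a'+a\,\partial_j(a')\qquad(a\in\cla,\ a'\in\clo(G_q)).
\]
Let $\partial$ be the closure of $(\partial_j)_{j\in J}$, as an operator from $L_2(G_q/K_q)$ to $L_2(G_q)^{\oplus J}$. Then $\partial a-a\partial$ is bounded for $a\in\cla$. Since $\cla$ is a $*$-algebra, the
self-adjoint operator $B=\left(\begin{smallmatrix}0&\partial^*\\ \partial&0\end{smallmatrix}\right)$ has bounded commutators with $\cla$. The same is true of
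\[
(1+B^2)^{1/4}=c\int_0^\infty\bigl(1-t(1+t+B^2)^{-1}\bigr)t^{-3/4}\,dt,
\]
because $\|[(1+t+B^2)^{-1},a]\|\le C(1+t)^{-3/2}\|[B,a]\|$. Hence the corner $(1+\partial^*\partial)^{1/4}$ has bounded commutators with $\cla$.

Let $D_0$ be the operator (\ref{eq:form}) with $D_\lambda=|\lambda|$. Each $a\in\cla$ is a finite sum of bounded operators, each of which shifts $\lambda$ by a fixed weight. So $[D_0,a]$ is bounded. Put
\[
\widetilde D=D_0+(1+\partial^*\partial)^{1/4}.
\]
This is an equivariant Dirac operator. On $V_\lambda^K$, the operator $\partial^*\partial$ is the compression of $\sum_{j\in J}E_j^*E_j$, and it preserves types. Vectors in $V_\lambda^K$ have weight zero for $G_J$.
Proposition~\ref{pr:gap}, applied to $G_J$, gives $\widetilde D\ge|\lambda|+ce^{c|\eta|}$ on the component of type $\eta$. So an eigenvalue at most $R$ can occur only for $|\lambda|\le R$ and $|\eta|\le C\log R$.
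\qed

Every other Dirac operator has a comparable number of small eigenvalues.

\begin{ppsn}\label{pr:lower}
For every equivariant Dirac operator $D$ there is $\epsilon>0$ such that $\cln_D(R)\ge\frac12n(\epsilon R,\epsilon\log R)$ for large $R$.
\end{ppsn}
\prf
Let $|\lambda|\le\epsilon R$, and let $w\in V_\lambda^K(\epsilon\log R)$ be a unit vector of weight $\nu\in\Lambda$. The space $V_\lambda^K(\epsilon\log R)$ has an orthonormal basis of such vectors. By (\ref{eq:form}) and
(\ref{eq:cutoff}), it suffices to show that
\begin{equation}\label{eq:goal}
\langle w,f(D_\lambda/R)w\rangle=\langle U_w\Omega,(1\otimes X_R)U_w\Omega\rangle\ge\tfrac12 .
\end{equation}

Put $\clh=\ell_2(P)\otimes\ell_2(\bbn^N)$, and let $\clo(G_q)$ act on $F\otimes\clh$ by $\Pi\otimes1$. By (\ref{eq:haar}), we may identify $\Omega$ with $\sum_m\varrho_m^{1/2}e_m\otimes e_0\otimes e_m$. Then
$L_2(G_q/K_q)$ is a subspace of $F\otimes\clh$ that reduces $\cla$. Extend $X=X_R$ by zero on its orthogonal complement. The commutator bound in (\ref{eq:cutoff}) remains valid.

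For a unit vector $\Psi\in\mathcal E\otimes F\otimes\clh$, write $\langle X\rangle_\Psi=\langle\Psi,(1\otimes X)\Psi\rangle$. This depends only on the marginal on $F\otimes\clh$. If $U:F\otimes\clh\to V\otimes F\otimes\clh$
is a contraction that preserves the norm of $\Psi$, then $U^*U\Psi=\Psi$, and so
\begin{equation}\label{eq:cost}
|\langle X\rangle_{U\Psi}-\langle X\rangle_\Psi|\le\|(1\otimes X)U-UX\| .
\end{equation}
In particular, if $y$ is a tensor product of $t$ unit vectors from a fixed finite set of $K_q$-invariant vectors, then
\begin{equation}\label{eq:cost2}
|\langle X\rangle_{U_y\Psi}-\langle X\rangle_\Psi|\le Ct/R .
\end{equation}

Let $\delta=1/20$. Fix $M_0$ so large that $\delta_M\le\delta$ for $M\ge M_0$ in the two uses of proposition~\ref{pr:forget} below, and that some unit vector $\Omega_0\in F_{\le M_0}\otimes\clh$ is within $\delta$ of $\Omega$.
For large $R$ we have $X\Omega=\Omega$, so $\langle X\rangle_{\Omega_0}\ge1-2\delta$. We pass from $\Omega_0$ to $U_w\Omega_0$ in three steps.

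\smallskip\noindent\textbf{Step 1.}
Let $\Psi_1=u_{N_J}\cdots u_1(w\otimes\Omega_0)$. The restriction on the types of $w$ and lemma~\ref{lm:rankone}(a) show that its queue lengths are at most an integer $M$ with $M_0\le M\le M_0+C\epsilon\log R$. Since $w$ is invariant under
$U_q\g_S$, the operators $u_1,\ldots,u_{N_S}$ fix $w\otimes\Omega_0$. So $\Psi_1$ and $\Omega_0$ have the same marginal on $F^{(N_S)}\otimes\clh$.

Apply proposition~\ref{pr:forget} with $L=S$ and the dominant weight $\kappa=\sum_{i\notin S}\varpi_i$. It gives $t\le CM$ such that, after $t$ applications of the isometry
\[
U'\psi=u_N\cdots u_1(v_\kappa\otimes\psi),
\]
the expectations of $X$ in the two vectors differ by at most $\delta$. Throughout these applications, the queue lengths are at most $CM$.

The entries of $U'$ need not belong to $\cla$, but we can reproduce $U'$ on the relevant subspace. The element $a_\kappa^*a_\kappa$ and the entries of $U_{v_\kappa}a_\kappa^*$ belong to $\cla$, since they are coefficients of
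$U_q\g_S$-invariant vectors of weight zero. By (\ref{eq:minor}), $a_\kappa^*a_\kappa$ is diagonal, and its eigenvalues on $F_{\le CM}\otimes\clh$ lie in $[s_0,1]$, where $s_0=e^{-C'M}$. Choose a smooth function $g$ supported in
$[s_0/2,2]$, with
\[
0\le g(s)\le s^{-1/2},\qquad g(s)=s^{-1/2}\mbox{ on }[s_0,1],\qquad\|g\|_{C^2}\le Cs_0^{-3}.
\]
The operator
\[
U=\theta\,U_{v_\kappa}a_\kappa^*\,g(a_\kappa^*a_\kappa)
\]
is a contraction. It agrees with $U'$ on $F_{\le CM}\otimes\clh$, since $a_\kappa^*$ cancels the translation on $\ell_2(P)$. By (\ref{eq:duhamel}) and (\ref{eq:cutoff}), $\|(1\otimes X)U-UX\|\le Cs_0^{-3}/R$. Using (\ref{eq:cost})
$t$ times for each of the two vectors, we get
\[
|\langle X\rangle_{\Psi_1}-\langle X\rangle_{\Omega_0}|\le\delta+Ce^{CM}/R\le\delta+CR^{C\epsilon-1}.
\]

\noindent\textbf{Step 2.}
Fix a basis $\mu_1,\mu_2,\ldots$ of $\Lambda$. There is a tensor product $y_\nu$ of at most $C|\nu|\le C\epsilon R$ vectors $v_{\pm\mu_a}$ that has weight $\nu$. These vectors are $K_q$-invariant. For $\Psi_2=U_{y_\nu}\Psi_1$,
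inequality (\ref{eq:cost2}) gives
\[
|\langle X\rangle_{\Psi_2}-\langle X\rangle_{\Psi_1}|\le C\epsilon .
\]

\noindent\textbf{Step 3.}
Let $\Psi_3=U_w\Omega_0$. Its marginal on $F^{(N_J)}\otimes\clh$ is that of $\Psi_1$, translated by $\nu$. The same holds for $\Psi_2$, because $y_\nu$ is invariant under $U_q\g_J$ and so leaves the first $N_J$ queues untouched. The
queue lengths of both vectors are at most $M_0+C\epsilon R$.

For $i\notin J$, the function $(\cdot,\alpha_i)$ is a nonzero homomorphism on $\Lambda$. So we can fix $\mu\in\Lambda$ on which none of these functions vanishes. Apply proposition~\ref{pr:forget} with $L=J$ and this $\mu$. It gives a
tensor product $y$ of at most $C(M_0+\epsilon R)$ of the $K_q$-invariant vectors $v_{\pm\mu}$ such that the marginals of $U_y\Psi_2$ and $U_y\Psi_3$ on $F\otimes\clh$ differ by at most $\delta$. The translation by the weight of $y$ is common to
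both vectors and does not affect this bound. By (\ref{eq:cost2}),
\[
|\langle X\rangle_{\Psi_3}-\langle X\rangle_{\Psi_2}|\le\delta+C\epsilon+CM_0/R .
\]

Finally, $\|U_w\Omega-\Psi_3\|\le\delta$. Adding the estimates gives
\[
\langle X\rangle_{U_w\Omega}\ge1-6\delta-C\epsilon-CR^{C\epsilon-1}-CM_0/R .
\]
The constants do not depend on $\epsilon$, $R$, $\lambda$ or $w$. So (\ref{eq:goal}) holds for small $\epsilon$ and large $R$.
\qed

\begin{thm}\label{th:main}
Let $G$ be a simply connected semisimple compact Lie group, let $0<q<1$, and let $G_q/K_q$ be the quotient of $G_q$ by any closed quantum subgroup. Define $d=\dim G/\widehat K$ and $e=\dim\widehat K/K$ as in (\ref{eq:de}).
Every equivariant Dirac operator $D$ satisfies
\[
\liminf_{R\to\infty}\frac{\cln_D(R)}{R^d(\log R)^e}>0,
\]
and the operator $\widetilde D$ satisfies $\cln_{\widetilde D}(R)\asymp R^d(\log R)^e$ for large $R$.

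In particular, the spectral dimension of $G_q/K_q$ is $\dim G/\widehat K$. No equivariant Dirac operator is $p$-summable for $0<p\le d$, while $\widetilde D$ is $p$-summable for every $p>d$.
\end{thm}
\prf
Combine lemmas~\ref{lm:subgroups} and~\ref{lm:count} with propositions~\ref{pr:upper} and~\ref{pr:lower}.
\qed

\begin{crlre}
\begin{enumerate}
\item The spectral dimension of $G_q/K_q$ equals $\dim G/K$ if and only if $J=S$. This holds for $G_q$ itself, and more generally for $K=G_S$, which includes the quantum Stiefel manifolds $SU_q(n)/SU_q(m)$ and $Sp_q(n)/Sp_q(m)$.
\item The spectral dimension is $0$ if and only if $K\supset T$, that is, exactly for the quantum flag manifolds. In this case the optimal counting function has order $(\log R)^{\dim G/K}$.
\item Let $K=\{\operatorname{diag}(z^k,z^l,z^{-k-l}):|z|=1\}\subset SU(3)$, with $k$ and $l$ coprime. The spectral dimension of $SU_q(3)/K$ is $5$ if $k=0$ or $k+l=0$, and is $7$ otherwise.
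\end{enumerate}
\end{crlre}
\prf
By (\ref{eq:de}), $e=0$ exactly when $J=S$, and $d=0$ exactly when $\Lambda=0$. For $K=G_S$, the group $\Lambda$ contains every $\varpi_i$ with $i\notin S$, so $J=S$. In the third case, $J$ is nonempty exactly when $K$ is the coroot
circle of a simple root, and then $e=2$.
\qed

\section{Concluding remarks}
\begin{enumerate}
\item
The values found in \cite{cp} for $SU_q(\ell+1)$, for $S_q^{2\ell+1}$ and for the standard Podle\'s sphere are the cases $\Lambda=P$, $\Lambda=\bbz\varpi_1$ with $S=\{2,\ldots,\ell\}$, and $\Lambda=0$ of theorem~\ref{th:main}. The theorem
also covers the quotients of $G_q$ by central subgroups and their quotient spaces, since a central subgroup contained in $K$ acts trivially on $L_2(G_q/K_q)$.

\item
The circles with $(k,l)=(1,0)$ and $(k,l)=(1,-1)$ are conjugate in $SU(3)$, but the corresponding quantum spaces have spectral dimensions $7$ and $5$. So the invariant of $G_q/K_q$ is not determined by the homogeneous space $G/K$. It
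depends on the position of $K$ relative to the simple roots, but it does not depend on $q\in(0,1)$.

\item
As in \cite{cp}, no condition is imposed on the $K$-homology class, and $\widetilde D$ is positive. We have also treated only quotient spaces. Other homogeneous spaces of $G_q$, such as the nonstandard Podle\'s spheres and the quantum
symmetric spaces defined by coideal subalgebras, are not covered by theorem~\ref{th:main}.
\end{enumerate}

\end{document}
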